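\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Sh}{\mathbb{S}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\RBMO}{\mathrm{RBMO}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ltheorem}{Theorem}
\renewcommand{\theltheorem}{\Alph{ltheorem}}
\numberwithin{equation}{section}

\begin{document}

\title[Dyadic representation without doubling]{Dyadic representation and commutator estimates for singular integrals with non-doubling measures}
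\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every Calder\'on--Zygmund operator $T$ associated with an atomless upper doubling measure $\mu$ on $\R^d$ is a sum of martingale paraproducts and pointwise normalized Haar shifts, with exponential decay in the complexity. Only $2d+1$ dyadic grids are used, they do not depend on $\mu$ or $T$, and there is no averaging. Unlike general Haar shifts, the shifts that occur satisfy the usual weak-type, sparse and weighted bounds with no balance condition on $\mu$. As an application, we obtain a Coifman--Rochberg--Weiss theorem without doubling: the commutators of $b$ with all such operators are bounded on $L^p(\mu)$ if and only if $b$ has bounded mean oscillation of exponent $\max\{p,p'\}$ on doubling cubes. This condition depends on $p$ and is in general strictly weaker than $b\in\RBMO(\mu)$.
\end{abstract}

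\maketitle

\section*{Introduction}

This paper is about the relationship between Calder\'on--Zygmund operators and their dyadic models when the underlying measure is not doubling, and about what that relationship says about commutators.

For Lebesgue measure both matters are well understood. Coifman, Rochberg and Weiss \cite{CRW} identified $\BMO$ as the space of symbols $b$ whose commutators $[T,b]f=T(bf)-bTf$ with singular integrals are bounded. Petermichl \cite{Pet} wrote the Hilbert transform as an average of Haar shifts, and Hyt\"onen \cite{Hyt12} wrote every Calder\'on--Zygmund operator as an average of Haar shifts and paraproducts. Estimates for the dyadic models therefore pass to the continuous operators.

Without doubling, the two theories have developed separately. On the continuous side one assumes a growth condition on $\mu$. Calder\'on--Zygmund operators are then of weak type $(1,1)$ \cite{NTV98}, and their commutators are bounded for $b$ in Tolsa's space $\RBMO(\mu)$ \cite{Tol}. On the dyadic side, general Haar shifts are bounded on $L^p(\mu)$, $p\ne2$, only under an unrelated balance condition \cite{LMP}, and even then the usual sparse and weighted bounds fail \cite{CPW}. Borges, Conde-Alonso, Pipher and Wagner \cite{BCPW} showed that the commutator with the dyadic Hilbert transform does not characterize martingale $\BMO$. D'Emilio, Lin, Wagner and Wick \cite{DLWW} then found the correct class of symbols for that operator. It depends on $p$, as does Treil's condition for paraproducts \cite{Tre}.

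Non-doubling representation theorems are due to Volberg \cite{Vol} and to Grau de la Herr\'an and Hyt\"onen \cite{GH}. They control the interaction of neighboring cubes in $L^2$, which suffices for the $T1$ theorem but does not exclude the badly behaved shifts just mentioned. A representation by $L^1$-normalized shifts was announced by Thiele, Treil and Volberg in the introduction of \cite{TTV}. To our knowledge no proof has appeared, and Volberg and Zorin-Kranich \cite{VZ} later described avoiding the bad shifts as a serious difficulty. We show that they can be avoided.

Let $\mu\neq0$ be an atomless Radon measure on $\R^d$. We assume that it is \emph{upper doubling} \cite{Hyt10}: there is a \emph{dominating function} $\lambda(x,r)>0$, nondecreasing in $r$, with
$$
\mu(B(x,r))\le\lambda(x,r),\qquad \lambda(x,2r)\le C_\lambda\lambda(x,r),\qquad \lambda(y,r)\le C_\lambda\lambda(x,r)\ \text{ if }|x-y|\le r.
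$$
This covers doubling measures and measures of polynomial growth. A \emph{Calder\'on--Zygmund operator} is an $L^2(\mu)$-bounded operator $T$ such that $Tf(x)=\int K(x,y)f(y)\,d\mu(y)$ off the support of $f$, where for some $0<\delta\le1$
$$
|K(x,y)|\le\frac{C_K}{\lambda(x,|x-y|)},\quad
|K(x,y)-K(x',y)|+|K(y,x)-K(y,x')|\le\frac{C_K|x-x'|^\delta}{|x-y|^\delta\lambda(x,|x-y|)}
$$
whenever $|x-x'|\le|x-y|/2$. We put $\|T\|_{CZ}=\|T\|_{L^2(\mu)\to L^2(\mu)}+C_K$.

We write $\av fQ=\mu(Q)^{-1}\int_Qf\,d\mu$, which is $0$ if $\mu(Q)=0$. Adjoints are taken with respect to $\langle f,g\rangle=\int fg\,d\mu$. In a dyadic grid $\D$, a cube $Q$ has a parent $\widehat Q$, a $k$-th ancestor $Q^{(k)}$ and a set $\ch^k(Q)$ of $k$-th descendants. Set
$$
\E_Qf=\av fQ\one_Q,\qquad \Delta_Q=\sum_{Q'\in\ch^1(Q)}\E_{Q'}-\E_Q,\qquad \pi_af=\sum_{Q\in\D}\av fQ\Delta_Qa,
$$
and $\|a\|_{\BMO(\D)}=\sup_{Q\in\D}\av{|a-\av a{\widehat Q}|}Q$. Let $\E=\E_{\R^d}$ if $\mu$ is finite, and $\E=0$ otherwise.

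A \emph{Haar shift of complexity} $k\ge1$ is an operator $\Sh=\sum_{R\in\D}\Sh_R$, where the kernel $s_R$ of $\Sh_R$ is supported on $R\times R$, is constant on $I\times J$ for $I,J\in\ch^k(R)$, and has integral zero in each variable. We call $\Sh$ \emph{normalized} if, almost everywhere,
\begin{equation}\label{eq:norm}\tag{N}
|s_R(x,y)|\le\sum_{i=0}^k\sum_{J\in\ch^i(R)}\frac{\one_J(x)\one_J(y)}{\mu(J)}.
\end{equation}
This class contains the martingale multipliers $\sum\epsilon_R\Delta_R$ with $|\epsilon_R|\le1$, and the $L^1$-normalized shifts, for which $|s_R|\le1/\mu(R)$. Both families are known to behave well for arbitrary measures \cite{TTV,Lac,BBDPW}. The same is true of all normalized shifts, with constants $O(k^3)$; see Appendix \ref{sec:app}. In contrast, the blocks of the dyadic Hilbert transform satisfy \eqref{eq:norm} up to a constant only when $\mu$ is dyadically doubling.

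\begin{ltheorem}\label{th:A}
There are dyadic grids $\D^1,\dots,\D^{2d+1}$ in $\R^d$ with the following property. For every $\mu$ as above and every Calder\'on--Zygmund operator with $\|T\|_{CZ}\le1$,
$$
T=c\,\E+\sum_{u=1}^{2d+1}\Big(\pi_{a_u}+\pi_{a_u'}^*+C\sum_{k=1}^\infty2^{-\gamma k}\,\Sh_k^u\Big).
$$
Here $\Sh^u_k$ is a normalized Haar shift of complexity $k$ on $\D^u$, the paraproducts are taken in $\D^u$, and $|c|+\|a_u\|_{\BMO(\D^u)}+\|a_u'\|_{\BMO(\D^u)}\le C$. The constants $C,\gamma>0$ depend only on $d$, $\delta$ and $C_\lambda$. The series converges in the operator norm of $L^2(\mu)$.
\end{ltheorem}

The grids are ordinary shifted grids of cubes. They are not adapted to $\mu$, which may be concentrated on their boundaries, and no random choice of grid is made.

We now turn to commutators. Call a closed cube $Q$ \emph{$\Lambda$-doubling} if $\mu(2^kQ)\le\Lambda^k\mu(Q)$ for all $k\ge1$, and define
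$$
\osc_q(b,Q)=\av{|b-\av bQ|^q}{Q}^{1/q},\qquad
\|b\|_{q,\Lambda}=\sup\{\osc_q(b,Q):Q\text{ is $\Lambda$-doubling}\}.
$$
No relation between the averages of $b$ on different cubes is imposed. For $b\in L^2_{\mathrm{loc}}(\mu)$, we understand $[T,b]$ as a bilinear form on bounded, compactly supported functions.

\begin{ltheorem}\label{th:B}
Let $1<p<\infty$, $q=\max\{p,p'\}$ and $b\in L^2_{\mathrm{loc}}(\mu)$.
\begin{itemize}
\item \textbf{Upper estimate:} There is $\Lambda=\Lambda(d,C_\lambda)$ such that every Calder\'on--Zygmund operator satisfies
$$
\|[T,b]\|_{L^p(\mu)\to L^p(\mu)}\lesssim_p\|T\|_{CZ}\,\|b\|_{q,\Lambda}.
$$
\item \textbf{Lower estimate:} For every $\Lambda$ there is a dominating function of $\mu$ for which
$$
\|b\|_{q,\Lambda}\lesssim_\Lambda\sup_{\|T\|_{CZ}\le1}\|[T,b]\|_{L^p(\mu)\to L^p(\mu)}.
$$
\item \textbf{Characterization:} $[T,b]$ is bounded on $L^p(\mu)$ for all Calder\'on--Zygmund operators, with any dominating function, if and only if $\|b\|_{q,\Lambda}<\infty$ for all $\Lambda$.
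\item \textbf{Dependence on $p$:} For each $2\le r<\infty$ there are a measure $\mu\le dx$ on $\R$ and $b\notin\RBMO(\mu)$ such that the commutator of $b$ with the Hilbert transform is bounded on $L^p(\mu)$ exactly when $r'\le p\le r$.
\end{itemize}
\end{ltheorem}

By the John--Nirenberg inequality for $\RBMO(\mu)$, the upper estimate contains Tolsa's commutator theorem. The last item shows that the behavior found for the dyadic model in \cite{BCPW,DLWW} also occurs for the Hilbert transform itself. The characterization concerns the whole class of operators; we do not describe the symbols for one fixed $T$.

Both theorems come from a splitting of $T$ into $2d+1$ operators, each of which respects one grid. It is easy to split the kernel in this way. The difficulty is to preserve the cancellation that makes each part bounded. For symmetric kernels we do so by a greedy balancing procedure. For antisymmetric kernels we redistribute the function $T1$ by means of Haar projections averaged over translations.

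In Section \ref{sec:dyadic} we state the splitting theorem and deduce Theorem \ref{th:A}. Section \ref{sec:split} proves the splitting theorem, and Section \ref{sec:comm} proves Theorem \ref{th:B}. The appendix contains the weak-type and sparse bounds for the dyadic operators.

\section{Dyadic singular integrals and their Haar expansion}\label{sec:dyadic}

\subsection{Grids and cubes}
Implicit constants depend only on $d,\delta,C_\lambda$, and on $p$ where it appears. A cube $Q$ has center $x_Q$ and side $\ell(Q)$, and $tQ$ is its closed concentric dilate. Fix an integer $n\ge d$ with $2^n\ge C_\lambda$, and put
$$
\gamma=\tfrac12\min\{\delta,\tfrac1{4n}\},\quad \lambda(Q)=\lambda(x_Q,\ell(Q)),\quad \nu(Q)=\mu(9Q),\quad V(Q)=\sup_{t\ge1}t^{-n-1}\mu(tQ).
$$
Then $\mu(tQ)\lesssim t^n\lambda(Q)$ for $t\geq1$, so $\mu(Q)\le V(Q)\lesssim\lambda(Q)$. If $Q\subset Q'$, then $\lambda(Q')\lesssim(\ell(Q')/\ell(Q))^n\lambda(Q)$, and $V(Q)\sim V(Q')$ when the sides are comparable. For a function $F$ on $\R^d$ or on $\R^{2d}$ we use the scaled H\"older norms
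$$
\|F\|_{\alpha,Q}=\sup|F|+\ell(Q)^\alpha\sup_{z\ne z'}\frac{|F(z)-F(z')|}{|z-z'|^\alpha}.
$$

From now on $\D$ is the standard grid, and $\D_j$ is its generation of cubes of side $2^{-j}$. Choose integers $t_j\equiv2^j\pmod{2d+3}$ for $j\in\Z$; this is possible because $2$ is invertible modulo $2d+3$. For $1\le u\le2d+1$ let
$$
\D^u_j=\Big\{2^{-j}\Big([0,1)^d+m+\frac{t_ju}{2d+3}(1,\dots,1)\Big):m\in\Z^d\Big\}.
$$
This is a version of the one-third trick; compare \cite{Mei,Con}. The generations are nested because $2t_j\equiv t_{j+1}$. Since $t_ju\not\equiv0$, every bounded set lies in some cube of $\D^u$.

Fix $L$ with $2^L>30(2d+3)$. We say that $u$ is \emph{good} for $Q\in\D_j$ if $30Q$ lies in the interior of a cube $R^u(Q)\in\D^u_{j-L}$. In each coordinate direction, the boundary hyperplanes of the different $\D^u_{j-L}$ are more than $30\ell(Q)$ apart. So each direction rules out at most one grid, and
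\begin{equation}\label{eq:majority}
\text{at least $d+1$ of the $2d+1$ grids are good for each $Q\in\D$.}
\end{equation}
In particular, any two cubes of $\D$ have a common good grid.

The \emph{Whitney cubes} of an open set $\Omega\ne\R^d$, in a given grid, are the maximal cubes $W$ with $30W\subset\Omega$. They partition $\Omega$. Every point of $15W$ is at distance $\sim\ell(W)$ from $\Omega^c$, so these dilates have bounded overlap and
\begin{equation}\label{eq:whitney}
\sum_W\mu(15W)\lesssim\mu(\Omega).
\end{equation}

Let $N>n$ be an integer. A cube $Q$ of a grid is \emph{$N$-regular} if $\nu(Q^{(k)})\le2^{kN}\nu(Q)$ for all $k\ge0$.

\begin{lemma}\label{lem:regular}
Every cube $Q$ is contained in a smallest $N$-regular cube $Q^*$. Moreover:
\begin{enumerate}
\item $\nu(Q)\le(\ell(Q)/\ell(Q^*))^N\nu(Q^*)$.
\item If $S$ is $N$-regular, then $\mu(2^k\cdot9S)\le2^{(k+1)N}\nu(S)$ for all $k\ge0$.
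\item The maximal $N$-regular cubes $P\subset Q$ satisfy $\sum_P\nu(P)\lesssim_N\nu(Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sequence $2^{-kN}\nu(Q^{(k)})$ tends to $0$ and is not identically $0$. The first index at which it attains its maximum gives $Q^*$ and (1). Part (2) follows from $2^k\cdot9S\subset9S^{(k+1)}$.

In (3) we may assume that $Q$ is not regular, so that $(\widehat P)^*=Q^*$ for each $P$. Regularity of $P$ and part (1) for $\widehat P$ give $\nu(P)\sim_N(\ell(P)/\ell(Q^*))^N\nu(Q^*)$. Select a disjoint subfamily of the cubes $9P$ such that each $9P$ meets a selected cube $9P_0$ of at least its size. Those associated with a given $P_0$ have total measure $\lesssim_N\sum_{k\geq0}2^{kd}2^{-kN}\nu(P_0)\lesssim\nu(P_0)$. The selected cubes are disjoint subsets of $9Q$, and (3) follows.
\end{proof}

\subsection{Admissible operators}
We identify integral operators with their kernels. Consider a \emph{finite} sum $U=\sum_{R\in\D^u}U_R$, where $U_R$ vanishes outside $R\times R$, and write $U^Q=\sum_{R\subset Q}U_R$. We call $U$ \emph{admissible} on $\D^u$ if, for all $R\in\D^u$,
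\begin{equation}\label{eq:adm}
\|U_R\|_{\gamma,R}\le\frac1{V(R)},\qquad \int_R\big(|U^R1|+|(U^R)^*1|\big)\,d\mu\le\mu(R).
\end{equation}
Each $U^Q$ is then admissible too.

\begin{thm}[Splitting]\label{th:split}
Let $\|T\|_{CZ}\le1$. There is a function $\varphi$ with $\|\varphi\|_{L^\infty(\mu)}\lesssim1$ such that $T-\varphi$ is the weak operator limit of a sequence of operators $C\sum_{u=1}^{2d+1}U_u$, with $C\lesssim1$ and $U_u$ admissible on $\D^u$.
\end{thm}

\subsection{Haar expansion}
The following computation is a form of the usual extraction of paraproducts; compare \cite{Hyt12,GH}.

\begin{prop}\label{prop:haar}
If $U$ is admissible on $\D^u$, then
$$
U=c\,\E+\pi_{U1}+\pi^*_{U^*1}+C\sum_{k\ge1}2^{-\gamma k}\Sh_k,
$$
where $\Sh_k$ is a normalized shift of complexity $k$, and $|c|$, $C$ and the $\BMO(\D^u)$ norms of $U1$ and $U^*1$ are $\lesssim1$. In particular $\|U\|_{L^2(\mu)\to L^2(\mu)}\lesssim1$.
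\end{prop}

\begin{proof}
We omit cubes of measure zero. Put $a_R=U_R1$, $a_R'=U_R^*1$ and $\alpha_R=\av{a_R}R=\av{a_R'}R$. Then $\|a_R\|_{\gamma,R}\le1$, and likewise for $a_R'$. Define
$$
U_R^\circ=(\one_R-\E_R)U_R(\one_R-\E_R),\qquad B_Rf=\sum_{I\subset R}\big(\av fR-\av fI\big)\Delta_Ia_R,
$$
and define $B_R'$ in the same way from $a_R'$. Since $\Delta_Ia_R=\alpha_R\Delta_I\one_R$ for $I\supsetneq R$, we have $U_R\E_R=\alpha_R\E_R+B_R+\pi_{a_R}-\alpha_R\pi_{\one_R}$. Insert this and the corresponding formula for $\E_RU_R$ in $U_R=U_R^\circ+U_R\E_R+\E_RU_R-\alpha_R\E_R$. We get
\begin{equation}\label{eq:block}
U_R=U_R^\circ+B_R+(B_R')^*+\pi_{a_R}+\pi^*_{a_R'}+\alpha_R\big(\E_R-\pi_{\one_R}-\pi_{\one_R}^*\big).
\end{equation}

Let $\E_R^k=\sum_{J\in\ch^k(R)}\E_J$. Then $U_R^\circ$ is the sum over $k\ge1$ of $\E_R^kU_R^\circ\E_R^k-\E_R^{k-1}U_R^\circ\E_R^{k-1}$. This is a block of a shift of complexity $k$, with kernel $O(2^{-\gamma k}/\mu(R))$. The part of $B_R$ with $I\in\ch^{k-1}(R)$ has kernel
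$$
\sum_{I\in\ch^{k-1}(R)}\Delta_Ia_R(x)\Big(\frac{\one_R(y)}{\mu(R)}-\frac{\one_I(y)}{\mu(I)}\Big),\qquad\text{with }|\Delta_Ia_R|\lesssim2^{-\gamma k}.
$$
So it is $O(2^{-\gamma k})$ times a normalized block. The same holds for $(B_R')^*$.

Telescoping $\av fI\av gI$ along the ancestors $I$ of $R$ shows that
$$
\E_R-\pi_{\one_R}-\pi^*_{\one_R}=\E\one_R\E+\sum_{I\supsetneq R}\Delta_I\one_R\Delta_I .
$$
Hence the last terms of \eqref{eq:block} add up to $c\,\E+\sum_I\Delta_Ic_I\Delta_I$, where $c=\E(U1)$ and $c_I=\av{U^{J}1}{J}$ on each child $J$ of $I$. By \eqref{eq:adm}, $|c|\le1$ and $|c_I|\le1$. Expanding $\Delta_I=\E^1_I-\E_I$ shows that $\frac13\Delta_Ic_I\Delta_I$ is a normalized block of complexity one.

Let $m_Q=\sum_{R\supsetneq Q}a_R(x_Q)$. By \eqref{eq:adm} and the smoothness of the $a_R$, we have $\av{|U1-m_Q|}Q\lesssim1$ and $|m_Q-m_{\widehat Q}|\lesssim1$. Thus $\|U1\|_{\BMO(\D^u)}\lesssim1$, and likewise for $U^*1$.

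Finally, $\|\pi_a\|_{L^2\to L^2}\lesssim\|a\|_{\BMO(\D^u)}$ by the martingale John--Nirenberg inequality \cite{Gar} and the Carleson embedding theorem. A normalized block has norm at most $k+1$ and involves $k$ generations of martingale differences, so $\|\Sh_k\|_{L^2\to L^2}\le k(k+1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:A}]
Apply Proposition \ref{prop:haar} along the sequence in Theorem \ref{th:split}. Each block of each shift lies in a bounded subset of a finite-dimensional space. Modulo constants, the symbols are bounded in $L^2$ on each cube. So we may pass to a subsequence along which all blocks converge and the symbols converge weakly on each cube. The limits obey the same bounds. The shifts and paraproducts converge weakly, because they are uniformly bounded and converge when tested on finite Haar expansions, with constants included if $\mu$ is finite. This represents $T-\varphi$. Multiplication by $\varphi$ is the operator $\E\varphi\E+\pi_\varphi+\pi_\varphi^*+\sum_I\Delta_I(\E_I^1\varphi)\Delta_I$ in $\D^1$, which has the required form too.
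\end{proof}

\section{Splitting a Calder\'on--Zygmund operator}\label{sec:split}

\subsection{Reductions}
We use one result of non-doubling Calder\'on--Zygmund theory: the maximal truncation
$$
T_\sharp f(x)=\sup_{\epsilon>0}\Big|\int_{|x-y|>\epsilon}K(x,y)f(y)\,d\mu(y)\Big|
$$
is bounded on $L^2(\mu)$, with norm $\lesssim\|T\|_{CZ}$. See \cite{NTV98} for polynomial growth and \cite{HLYY} for upper doubling measures.

By linearity we may assume that $K$ is real, and either symmetric or antisymmetric. Fix a smooth, radially nonincreasing $\chi$ with $\one_{B(0,1/2)}\le\chi\le\one_{B(0,1)}$. The kernels
$$
\chi(x/r)\,K(x,y)\,\big(1-\chi(r(x-y))\big)\,\chi(y/r)
$$
satisfy the kernel estimates uniformly in $r$. By the bound for $T_\sharp$, they define uniformly bounded operators. A weak limit point as $r\to\infty$ differs from $T$ by a bounded operator with zero kernel, which is multiplication by a bounded function. It therefore suffices to approximate each truncated operator in norm by sums $C\sum_uU_u$. Fix $r$, and denote the truncated kernel again by $K$.

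Let $\{\eta_Q\}_{Q\in\D_j}$ be a standard smooth partition of unity with $\supp\eta_Q\subset2Q$. For $Q\in\D_j$ set
$$
K_Q(x,y)=K(x,y)\big[\chi(2^j(x-y))-\chi(2^{j+1}(x-y))\big]\eta_Q\big(\tfrac{x+y}2\big),\qquad a_Q=K_Q1 .
$$
Then $K=\sum_QK_Q$ is a finite sum, and $K_Q$ has the symmetry of $K$ and is supported in $3Q\times3Q$. With $\theta(Q)=\mu(3Q)/\lambda(Q)\lesssim1$, we have
\begin{equation}\label{eq:KQ}
\|K_Q\|_{\delta,Q}\lesssim1/\lambda(Q),\qquad\|a_Q\|_{\delta,Q}\lesssim\theta(Q).
\end{equation}
Put $\beta_j=\sum_{Q\in\D_j}a_Q$. For $W\in\D_{j_0}$ let $F_W=\sup_{j'\ge j_0}|\sum_{j_0\le j\le j'}\beta_j|$, a continuous function. On $3W$ it is $\lesssim T_\sharp(\chi(\cdot/r)\one_{5W})$, so
\begin{equation}\label{eq:FW}
\int_{3W}F_W^2\,d\mu\lesssim\mu(5W).
\end{equation}

A \emph{piece attached to} $Q\in\D$ is a kernel $G$ supported in $15Q\times15Q$. Its \emph{row sum} is the function $G1$.

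\begin{lemma}\label{lem:pieces}
Consider a finite family of pieces, all symmetric or all antisymmetric, attached to cubes for which $u$ is good. Assume that
\begin{itemize}
\item[(S)] for each $Q$, the sum of the pieces attached to $Q$ has $\|\cdot\|_{\gamma,Q}$ norm $\lesssim1/V(Q)$.
\end{itemize}
Assume also that the family splits into two subfamilies which satisfy, respectively:
\begin{itemize}
\item[(B)] for each $j$, the pieces attached to cubes of side at most $2^{-j}$ have total row sum $O(1)$;
\item[(C)] for each $W\in\D$, any collection of pieces attached to subcubes of $W$ has total row sum of $L^1(\mu)$ norm $\lesssim\mu(15W)$.
\end{itemize}
Then the sum of the family is a bounded multiple of an admissible operator on $\D^u$.
\end{lemma}

\begin{proof}
Let $U_R$ be the sum of the pieces attached to the boundedly many $Q$ with $R^u(Q)=R$. The first condition in \eqref{eq:adm} follows from (S). On $R$, the function $U^R1$ is the total row sum of the pieces attached to cubes of side at most $2^{-L}\ell(R)$. So the first subfamily contributes $O(1)$. If $R^u(Q)\subset R$, then $Q$ lies in a Whitney cube $W\in\D$ of the interior of $R$. By (C) and \eqref{eq:whitney}, the second subfamily contributes $\lesssim\mu(R)$ in $L^1(\mu)$. Finally, $(U^R)^*=\pm U^R$.
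\end{proof}

For each cube $Q$, fix a function $\Phi_Q$ with $\one_{9Q}\le\Phi_Q\le\one_{11Q}$ and Lipschitz constant $\lesssim1/\ell(Q)$.

\subsection{Symmetric kernels}
Let $K_Q^-=C\,\Phi_Q\otimes\Phi_Q/\lambda(Q)$, with $C$ so large that $K_Q^+=K_Q+K_Q^-\ge0$. If $K_Q=0$, take $K_Q^\pm=0$ instead. Our pieces are $K_Q^+$ and $-K_Q^-$, both attached to $Q$. Every subfamily satisfies (S). There is $C_0\lesssim1$ such that:
\begin{itemize}
\item[(i)] $\sum_{Q\in\D_j}(K_Q^+1+K_Q^-1)\le C_0$ for every $j$;
\item[(ii)] if $Q\in\D_j$, the total row sum of any collection of pieces from generations $i<j$ varies by at most $C_0$ on $11Q$.
\end{itemize}

We first set aside some pieces, so that the others have bounded partial sums. This is modeled on the decomposition of a $\BMO$ function into a bounded function and the balayage of a Carleson measure \cite{Car}. Let $M\ge3C_0$ be a large constant, and proceed from large cubes to small ones. Let $\phi_j$ be the total row sum of the pieces kept in generations $i<j$. For $Q\in\D_j$, set aside $K_Q^+$ if $\phi_j(x_Q)>M$, and set aside $-K_Q^-$ if $\phi_j(x_Q)<-M$. Keep all other pieces.

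If $\phi_j(x)>M+C_0$, then (ii) shows that every positive piece of generation $j$ affecting $x$ is set aside, so $\phi_{j+1}(x)\le\phi_j(x)$. By (i), induction and symmetry,
\begin{equation}\label{eq:phi}
|\phi_j|\le M+2C_0\le2M\quad\text{for all }j.
\end{equation}

\begin{lemma}\label{lem:aside}
For a sufficiently large $M\lesssim1$, the pieces set aside satisfy \textup{(C)}.
\end{lemma}

\begin{proof}
Let $d_j^\pm\ge0$ be the sum of the functions $K_Q^\pm1$ set aside in generation $j$, and let $d_j=d_j^++d_j^-$. Then $\phi_{j+1}-\phi_j=\beta_j-d_j^++d_j^-$. By (ii), $d_j^\pm(x)>0$ implies $\pm\phi_j(x)>M-C_0$. We claim that, for $j_0<j_1\le\infty$,
\begin{equation}\label{eq:path}
\sup_{j_0\le j'<j_1}\Big|\sum_{j_0\le j\le j'}\beta_j(x)\Big|\le\frac M2\quad\Longrightarrow\quad\sum_{j_0\le j<j_1}d_j(x)\le4M.
\end{equation}
Suppose that both signs are set aside at $x$ in this range. Then there are $j<j'$ with opposite signs and with nothing set aside in between. This gives $2M-2C_0<|\phi_{j'}(x)-\phi_j(x)|\le M+C_0$, contradicting $M\ge3C_0$. So only one sign occurs, and by \eqref{eq:phi} the sum is at most $M/2+2(M+2C_0)\le4M$.

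For $W\in\D_{j_0}$ let $I(W)=\int_W\sum_{j\ge j_0}d_j\,d\mu$. Let $\Gamma$ be the least constant with $I(W)\le\Gamma\mu(5W)$ for all $W$. It is finite because there are finitely many pieces. Fix $W$, and let $\Omega$ be the set of interior points of $3W$ at which $F_W>M/4$. By \eqref{eq:FW}, $\mu(\Omega)\lesssim M^{-2}\mu(5W)$.

On $W\setminus\Omega$, \eqref{eq:path} applies with $j_1=\infty$. Now let $x$ belong to a Whitney cube $W'\subset W$ of $\Omega$, say $W'\in\D_{j_1}$. Choose $y\notin\Omega$ with $|x-y|\lesssim\ell(W')$. If $y$ is interior to $3W$, then \eqref{eq:KQ} bounds the supremum in \eqref{eq:path} by $M/4+O(1)$. Otherwise $j_1-j_0\lesssim1$, and the supremum is $O(1)$. So \eqref{eq:path} applies at $x$ if $M$ is large. By \eqref{eq:whitney},
$$
I(W)\le4M\mu(W)+\sum_{W'}I(W')\le\big(4M+C\Gamma M^{-2}\big)\mu(5W).
$$
Hence $\Gamma\le8M$ for large $M$. Adding $I(W_1)$ over the cubes $W_1\in\D_{j_0}$ contained in $11W$ gives (C).
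\end{proof}

\begin{proof}[Proof of Theorem \ref{th:split}, symmetric case]
Assign each piece that was set aside to any grid that is good for its cube. We assign the kept pieces greedily, again from large cubes to small ones. By \eqref{eq:majority} we can fix, for each $Q$, a set $\mathcal G(Q)$ of exactly $d+1$ good grids. Let $\phi_j^u$ be the total row sum of the kept pieces of generations $i<j$ assigned to $u$, so that $\sum_u\phi_j^u=\phi_j$. For $Q\in\D_j$, assign $K_Q^+$, if it was kept, to a $u\in\mathcal G(Q)$ that minimizes $\phi^u_j(x_Q)$. Assign $-K_Q^-$, if it was kept, to one that maximizes it.

We show by induction that $|\phi_j^u|\le M':=2M+2(d+1)C_0$ for all $u$. If this holds for $j$, then by \eqref{eq:phi}
$$
\min_{u\in\mathcal G(Q)}\phi_j^u(x_Q)\le\frac{2M+dM'}{d+1}=M'-2C_0,
$$
because only $d$ grids lie outside $\mathcal G(Q)$. If $\phi^u_{j+1}(x)>\phi_j^u(x)$, then $u$ has received some $K_Q^+$ with $Q\in\D_j$ and $x\in11Q$. Then $\phi_j^u(x)\le M'-C_0$ by (ii), and $\phi_{j+1}^u(x)\le M'$ by (i). The lower bound is symmetric. So the kept pieces assigned to each grid satisfy (B), and Lemmas \ref{lem:pieces} and \ref{lem:aside} finish the proof.
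\end{proof}

\subsection{Averaged Haar projections}
For the rest of this section $K$ is antisymmetric, so that $\int a_Q\,d\mu=0$. The row sums cannot have a sign, and a different argument is needed. We average dyadic projections over translations, as Garnett and Jones \cite{GJ} did for Lebesgue measure.

Let $J_{z,i}=z+2^{-i}[0,1)^d$. For $i\in\Z$ and $A\in\D_i$, define
$$
P_if=2^{id}\int_{\R^d}\E_{J_{z,i}}f\,dz,\qquad D_Af=2^{id}\int_A\Delta_{J_{z,i}}f\,dz.
$$
Here we take $\Delta_Jf$ to be $0$ on the children of $J$ that have measure zero. The operator $P_i$ preserves integrals. The function $D_Af$ has integral zero, is supported in $3A$, and depends only on $f|_{3A}$ modulo constants. On $\supp\mu$ we have $\sum_{A\in\D_i}D_Af=P_{i+1}f-P_if$. As operators on $L^2(\mu)$, $D_A\ge0$ and $0\le P_i\le1$. Consequently
\begin{equation}\label{eq:bessel}
0\le\sum_{A\in\mathcal A}D_A\le1\quad\text{for every finite }\mathcal A\subset\D.
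\end{equation}

The averaging produces smoothness. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
\Big\|2^{id}\int c(z)\one_{J_{z,i}}\,dz\Big\|_{1/2,A}\lesssim\Big(2^{id}\int|c(z)|^2dz\Big)^{1/2},\qquad A\in\D_i.
\end{equation}
We apply this to each of the $2^d$ children in the definition of $D_A$. With \eqref{eq:KQ}, it gives
\begin{equation}\label{eq:down}
\|D_Aa_Q\|_{1/2,A}\lesssim\theta(Q)\big(\ell(A)/\ell(Q)\big)^\delta\quad\text{if }\ell(Q)\ge\ell(A).
\end{equation}
The contribution of the cubes smaller than $A$ is more delicate, because most of the mass of $J_{z,i}$ may lie near its boundary. The next lemma shows that, for most $z$, this can only happen where the functions $a_Q$ are small. For $E\in\D$ put
$$
f_E=\sum_{Q\subset E}a_Q .
$$
This function has integral zero and is supported in $3E$.

\begin{lemma}\label{lem:up}
If $E\in\D_{i+1}$ and $A\in\D_i$, then $\|P_if_E\|_{1/2,E}+\|D_Af_E\|_{1/2,E}\lesssim\theta(E)^{1/(4n)}$.
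\end{lemma}

\begin{proof}
Let $J_z=z+[0,s)^d$, where $s$ is $\ell(E)$ or $2\ell(E)$, and rescale so that $s=1$. By \eqref{eq:CS}, it suffices to prove that $\av{f_E}{J_z}$ has $L^2(dz)$ norm $\lesssim\theta(E)^{1/(4n)}$. Write $f_E=\sum_{k\ge0}f^k$, where $f^k$ collects the cubes $Q$ of side $\epsilon=2^{-k}$. For these cubes $\lambda(Q)\gtrsim\epsilon^n\lambda(E)$, so
$$
|f^k|\lesssim\min\{1,\epsilon^{-n}\theta(E)\}\le\epsilon^{-1/2}\theta(E)^{1/(2n)}.
$$
We will show that
\begin{equation}\label{eq:thin}
\int|\av{f^k}{J_z}|\,dz\lesssim(k+1)\epsilon.
\end{equation}
Then $\av{f^k}{J_z}$ has $L^2(dz)$ norm $\lesssim(k+1)^{1/2}2^{-k/4}\theta(E)^{1/(4n)}$, and the lemma follows by summing in $k$.

In \eqref{eq:thin}, only $z$ within bounded distance of $E$ matter, and we may assume $\epsilon<1/20$. Since $a_Q$ has integral zero, it contributes only if $3Q$ meets $\partial J_z$. Let $L_z$ be the set of points of $J_z$ within $\ell^\infty$ distance $3\epsilon$ of $\partial J_z$. Then
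$$
|\av{f^k}{J_z}|\lesssim\frac1{\mu(J_z)}\int_{L_z}\min\Big\{1,\frac{\mu(x+[-3\epsilon,3\epsilon]^d)}{\epsilon^n\lambda(E)}\Big\}\,d\mu(x).
$$
Divide $L_z$ among the children of $J_z$. By reflection it is enough to treat the part $L_z'$ in $z+[\frac12,1)^d$. By Fubini's theorem it is enough to integrate over a segment $z=z_0+t(1,\dots,1)$, $0\le t\le\frac14$.

Put $G_t=z_0+[\frac14,1+t)^d$, $g(t)=\mu(G_t)$ and $h=4\epsilon$. The function $g$ is nondecreasing, and $g(1)\lesssim\lambda(E)$. We have $G_t\subset J_z$ and $L'_z\subset G_t\setminus G_{t-h}$. Also $x+[-3\epsilon,3\epsilon]^d\subset G_{t+h}$ for $x\in L_z'$. The contribution of $L_z'$ is therefore at most
$$
\frac{g(t)-g(t-h)}{g(t)}\,\min\Big\{1,\frac{g(t+h)}{\epsilon^n\lambda(E)}\Big\}.
$$
Let $t_0=\inf\{t:g(t)>\epsilon^{n+1}\lambda(E)\}$. For $t<t_0-2h$ this expression is at most $\epsilon$, and for $|t-t_0|\le2h$ it is at most $1$. For $t>t_0+2h$ it is at most $\log g(t)-\log g(t-h)$, whose integral telescopes and is at most $h\log(C\epsilon^{-n-1})$. This proves \eqref{eq:thin}.
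\end{proof}

\subsection{Antisymmetric kernels}
In this subsection $Q^*$ is the smallest $(n+1)$-regular cube of $\D$ containing $Q$. Lemma \ref{lem:regular} gives
\begin{equation}\label{eq:gain}
\frac{\nu(Q)}{\lambda(Q)}\lesssim\frac{\ell(Q)}{\ell(Q^*)},\qquad V(Q^*)\lesssim\nu(Q^*).
\end{equation}
If $\psi$ has integral zero and is supported in $15Q^*$, define a piece attached to $Q^*$ by
$$
\Pi_Q(\psi)=\frac{\psi\otimes\Phi_{Q^*}-\Phi_{Q^*}\otimes\psi}{\int\Phi_{Q^*}\,d\mu}.
$$
It is antisymmetric, its row sum is $\psi$, and its norm on $L^2(\mu)$ is $\lesssim\|\psi\|_{L^\infty(\mu)}$. Moreover,
\begin{equation}\label{eq:Pi}
\|\Pi_Q(\psi)\|_{\gamma,Q^*}\lesssim\|\psi\|_{\gamma,Q^*}/V(Q^*).
\end{equation}

Let $\beta=\sum_Qa_Q=K1$. Take $i_0$ so large that all nonzero $K_Q$ belong to generations strictly between $-i_0$ and $i_0$. Consider the following \emph{terms}, where $Q\in\D$, $-i_0\le i<i_0$, $A\in\D_i$ and $E\in\D_{i+1}$:
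\begin{align*}
\text{(I)}\quad&K_Q-\Pi_Q(\psi),&&\psi=a_Q;\\
\text{(II)}\quad&\Pi_E(\psi)-\Pi_{\widehat E}(\psi),&&\psi=P_if_E;\\
\text{(III)}\quad&\Pi_E(\psi)-\Pi_A(\psi),&&\psi=D_Af_E,\quad 3A\cap3E\ne\emptyset;\\
\text{(IV)}\quad&\Pi_Q(\psi)-\Pi_A(\psi),&&\psi=D_Aa_Q,\quad 3A\cap3Q\ne\emptyset,\quad\ell(Q)\ge\ell(A);\\
\text{(V)}\quad&\Pi_A(D_A\beta).
\end{align*}
They are well defined: $\psi$ is supported in $7E$ in (II), in $3A\subset15E$ in (III), and in $3A\subset9Q$ in (IV). Only finitely many are nonzero.

\begin{lemma}\label{lem:identity}
As $i_0\to\infty$, the sum of all the terms converges to $K$ in operator norm.
\end{lemma}

\begin{proof}
After subtracting the terms (I), we are left with $\sum_Q\Pi_Q(a_Q)$. For $Q\in\D_j$ write
$$
a_Q=P_ja_Q+\sum_{j\le i<i_0}\sum_{A\in\D_i}D_Aa_Q+(a_Q-P_{i_0}a_Q).
$$
In the first summand use $a_Q=f_Q-\sum_{E\in\ch^1(Q)}f_E$. This gives
$$
\sum_j\sum_{Q\in\D_j}\Pi_Q(P_ja_Q)=\sum_{E\in\D_{-i_0}}\Pi_E(P_{-i_0}f_E)+\sum_{-i_0\le i<i_0}\ \sum_{E\in\D_{i+1}}\big[\Pi_E(P_{i+1}f_E)-\Pi_{\widehat E}(P_if_E)\big].
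$$
Now substitute $P_{i+1}=P_i+\sum_{A\in\D_i}D_A$, and note that for $A\in\D_i$
\begin{equation}\label{eq:DAbeta}
D_A\beta=\sum_{E\in\D_{i+1}}D_Af_E+\sum_{\ell(Q)\ge\ell(A)}D_Aa_Q.
\end{equation}
It follows that $K$ minus the sum of the terms (I)--(V) equals
$$
\sum_Q\Pi_Q(a_Q-P_{i_0}a_Q)+\sum_{E\in\D_{-i_0}}\Pi_E(P_{-i_0}f_E).
$$
The number of nonzero summands stays bounded as $i_0\to\infty$. We have $P_{i_0}a_Q\to a_Q$ uniformly on $\supp\mu$. The functions $f_E$ are uniformly bounded, have integral zero, and are supported in a fixed ball. So $\av{f_E}J=0$ unless $\partial J$ meets that ball, and $P_{-i_0}f_E\to0$ uniformly.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:split}, antisymmetric case]
Each term of types (I)--(IV) consists of two pieces, with row sums $\psi$ and $-\psi$; here $K_Q$ is attached to $Q$. By \eqref{eq:majority}, we can assign both pieces to one grid that is good for both of their cubes. Assign each term (V) to any grid that is good for $A^*$. By Lemma \ref{lem:identity}, it remains to check the hypotheses of Lemma \ref{lem:pieces} uniformly in $i_0$.

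Define the \emph{base} $Z$ of a term of type (I), (II), (III), (IV) to be $Q$, $E$, $E$, $A$, respectively. Then $\supp\psi\subset15Z$, and both pieces are attached to cubes at least as large as $Z$. Define the \emph{span} $m$ by letting $2^m\ell(Z)$ be the side of the larger of these two cubes. There are $O(m+1)$ terms with a given base and span. We claim that
\begin{equation}\label{eq:span}
\|\psi\|_{\gamma,Z}\lesssim2^{-2\gamma m}.
\end{equation}
For (I), this follows from \eqref{eq:KQ} and \eqref{eq:gain}. In (II) and (III), the cube $3E$ lies in $9E$ and in $9\widehat E$ or $9A$, respectively. So \eqref{eq:gain} gives $\theta(E)\lesssim2^{-m}$, and Lemma \ref{lem:up} applies. In (IV) we have $\theta(Q)\lesssim\ell(Q)/\ell(Q^*)$, and also $\theta(Q)\lesssim\ell(Q)/\ell(A^*)$. The second bound is trivial if $\ell(A^*)\le\ell(Q)$. Otherwise the ancestor $A'$ of $A$ with side $\ell(Q)$ satisfies $(A')^*=A^*$ and $3Q\subset9A'$, and we apply \eqref{eq:gain} to $A'$. Now \eqref{eq:down} gives $\|\psi\|_{\gamma,A}\lesssim2^{-\delta m}$. This proves \eqref{eq:span}.

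\emph{Condition} (S). The piece $K_Q$ is covered by \eqref{eq:KQ}. Consider any collection of the other pieces from (I)--(IV) that are attached to a given cube $S$. For bases of side $2^{-k}\ell(S)$, the cubes $15Z$ have bounded overlap and $m\ge k$. So the sum of the corresponding functions $\pm\psi$ has $\|\cdot\|_{\gamma,S}$ norm
$$
\lesssim\sum_{k\ge0}2^{\gamma k}\sum_{m\ge k}(m+1)2^{-2\gamma m}\lesssim1,
$$
and \eqref{eq:Pi} applies. By \eqref{eq:DAbeta}, the same estimate covers any collection of terms (V) attached to $S$.

\emph{Condition} (B) \emph{for the terms} (I)--(IV). The two row sums of a term cancel, unless exactly one of its pieces is attached to a cube of side at most $2^{-j}$. In that case $\ell(Z)\le2^{-j}<2^m\ell(Z)$, which leaves $m$ possible generations for $Z$. The total row sum is therefore $\lesssim\sum_mm(m+1)2^{-2\gamma m}\lesssim1$.

\emph{Condition} (C) \emph{for the terms} (V). Let $\mathcal A$ be a finite family of subcubes of $W$. By \eqref{eq:KQ} and \eqref{eq:FW}, there is a constant $c$ with $\int_{3W}|\beta-c|^2d\mu\lesssim\mu(5W)$. The function
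$$
\sum_{A\in\mathcal A}D_A\beta=\sum_{A\in\mathcal A}D_A\big((\beta-c)\one_{3W}\big)
$$
is supported in $3W$. By \eqref{eq:bessel} and the Cauchy--Schwarz inequality, its $L^1(\mu)$ norm is $\lesssim\mu(5W)$.
\end{proof}

\section{Commutators and oscillation on doubling cubes}\label{sec:comm}

\subsection{Sparse operators without a John--Nirenberg inequality}
As in Lerner, Ombrosi and Rivera-R\'ios \cite{LOR}, we will dominate the commutator by sums of the operators
$$
\omega_Qf=\Big(|b-\av bQ|\,\av{|f|}Q+\av{|b-\av bQ|\,|f|}Q\Big)\one_Q .
$$
Our hypothesis on $b$ does not self-improve, so these sums must be estimated at the exact exponent $q=\max\{p,p'\}$.

\begin{lemma}\label{lem:omega}
Let $\cS$ be a finite family of cubes of one grid. Suppose that, for each $Q\in\cS$ and $i\geq1$, the $i$-th generation of $\cS$ below $Q$ has total measure at most $2^{1-i}\mu(Q)$. Then
$$
\Big\|\sum_{Q\in\cS}\omega_Qf\Big\|_{L^p(\mu)}\lesssim\max_{Q\in\cS}\osc_q(b,Q)\,\|f\|_{L^p(\mu)}.
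$$
\end{lemma}

\begin{proof}
Let $f,g\ge0$, and normalize the maximum to be $1$. The two halves of $\omega_Q$ are adjoint to each other and $q$ is symmetric in $p,p'$, so it suffices to treat the first half. For $P\in\cS$, let $\mathcal E_Pg$ be the function $g\one_P$ with $g$ replaced by its average on each $\cS$-child of $P$. Put $d_P=\mathcal E_P(b-\av bP)$. Then $\|d_P\|_p^p\le\mu(P)$ and $(b-\av bQ)\one_Q=\sum_{P\subset Q}d_P$. With $F_P=\sum_{Q\supset P}\av fQ$, and all sums taken over $\cS$,
$$
\sum_Q\av fQ\int_Q|b-\av bQ|\,g\,d\mu\le\sum_PF_P\int|d_P|\,\mathcal E_Pg\,d\mu
\le\Big(\sum_PF_P^p\mu(P)\Big)^{\frac1p}\Big(\sum_P\|\mathcal E_Pg\|_{p'}^{p'}\Big)^{\frac1{p'}}.
$$
The last sum is at most $\|g\|_{p'}^{p'}+\sum_P\av gP^{p'}\mu(P)\lesssim\|g\|_{p'}^{p'}$, by the Carleson embedding theorem. In $F_P$, separate the ancestors according to their distance $i$ from $P$ in $\cS$. Minkowski's inequality bounds the first factor by $\sum_{i\ge0}\big(2^{1-i}\sum_Q\av fQ^p\mu(Q)\big)^{1/p}\lesssim\|f\|_p$.
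\end{proof}

\subsection{Upper bounds}
Here $N=2n+4$ and $\Lambda=4^N$, regular means $N$-regular, and $Q^*$ is defined accordingly. The step in which we descend from a stopping cube to regular cubes is taken from \cite{VZ}.

\begin{proof}[Proof of Theorem \ref{th:B}, upper estimate]
Assume $\|b\|_{q,\Lambda}\le1$. Multiplication operators commute with $b$, and the forms $\langle[T,b]f,g\rangle$ are weakly continuous in $T$. By Theorem \ref{th:split}, it suffices to estimate $[U,b]f$ for an admissible $U$ on $\D^u$ and a bounded, compactly supported $f$.

\emph{One step of the iteration.} Let $\M h(x)=\sup\mu(3P)^{-1}\int_P|h|\,d\mu$, where $P$ runs over the open cubes containing $x$. By the Vitali covering lemma, $\M$ is of weak type $(1,1)$. So are the maximal truncations $U^W_\sharp$, by Propositions \ref{prop:haar} and \ref{prop:weak}.

Let $W\in\D^u$ be regular, with $\mu(W)>0$. Put $h_1=f\one_W$, $h_2=(b-\av bW)h_1$ and $t_i=C_1\|h_i\|_1/\nu(W)$. The set
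$$
\Omega=\bigcup_{i=1,2}\{U^W_\sharp h_i>t_i\}\cup\{\M h_i>t_i\}
$$
is open, and $\mu(\Omega)\le\epsilon\nu(W)$, where $\epsilon$ is as small as we wish if $C_1$ is large. In particular $30W\not\subset\Omega$. So the Whitney cubes $W'\in\D^u$ of $\Omega$ that meet $W$ are proper subcubes of $W$, and $\sum\nu(W')\lesssim\epsilon\nu(W)$.

Let $x\in W'$, and choose $y\notin\Omega$ with $|x-y|\lesssim\ell(W')$. We have
$$
U^Wh_i(x)-U^{W'}h_i(x)=\sum_{R\subset W,\ \ell(R)>\ell(W')}U_Rh_i(x).
$$
At $y$ the sum on the right has modulus at most $t_i$. Each $R$ in it that contains $x$ or $y$ satisfies $\int_R|h_i|\,d\mu\lesssim t_iV(R)$, because $\M h_i(y)\le t_i$. By the H\"older estimate in \eqref{eq:adm}, the sum is $O(t_i)$ at $x$ too. On $W\setminus\Omega$ we have $|U^Wh_i|\le t_i$. Since $[U^Q,b]f=U^Qh_2-(b-\av bW)U^Qh_1$ for every $Q\subset W$, it follows that
\begin{equation}\label{eq:step1}
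|[U^W,b]f|\le C\frac{\mu(W)}{\nu(W)}\,\omega_Wf+\sum_{W'}|[U^{W'},b]f|.
\end{equation}
Next, let $P$ run over the maximal regular cubes in $W'$, and let $R$ run over the subcubes of $W'$ that lie in no such $P$. The size estimate in \eqref{eq:adm} gives
\begin{equation}\label{eq:step2}
|[U^{W'},b]f|\le\sum_R\frac{\mu(R)}{V(R)}\,\omega_Rf+\sum_P|[U^P,b]f|.
\end{equation}

\emph{The iteration.} Start from a regular cube $W$ with $U^W=U$, and repeat \eqref{eq:step1} and \eqref{eq:step2} in each $P$. We retain only cubes of positive measure that contain some $R$ with $U_R\neq0$; there are finitely many. Let $\cS_0$ be the family of regular cubes used. For $k\ge1$, let $\cS_k$ be the family of cubes $R$ in \eqref{eq:step2} with $R^*=R^{(k)}$. For these, $V(R)\gtrsim2^{-k(n+1)}\nu(R^*)$. Hence
\begin{equation}\label{eq:dom}
|[U,b]f|\lesssim\sum_{k\ge0}2^{k(n+1)}\sum_{Q\in\cS_k}\frac{\mu(Q)}{\nu(Q^*)}\,\omega_Qf .
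\end{equation}

By Lemma \ref{lem:regular}(3), the cubes $P$ produced from one $W$ satisfy $\sum\nu(P)\lesssim\epsilon\nu(W)$. All the cubes $R$ in a given $W'$ have $R^*=(W')^*$, so those in $\cS_k$ have the same size, and their dilates $9R\subset9W'$ have bounded overlap. Thus the cubes of $\cS_k$ produced from $W$ also satisfy $\sum\nu(R)\lesssim\epsilon\nu(W)$. Given $Q\in\cS_k$, apply Lemma \ref{lem:regular}(3) to $Q$ and sum these bounds over all later steps. If $\epsilon$ is small, we obtain
\begin{equation}\label{eq:packing}
\sum_{Q'\in\cS_k,\ Q'\subsetneq Q}\nu(Q')\le\tfrac12\nu(Q),\qquad Q\in\cS_k,\quad k\ge0.
\end{equation}

\emph{Summation.} Let $\cS_{k,l,m}$ consist of the cubes $Q\in\cS_k$ with
$$
2^{-l-1}<\frac{\nu(Q)}{\nu(Q^*)}\le2^{-l},\qquad 2^{-m-1}<\frac{\mu(Q)}{\nu(Q)}\le2^{-m}.
$$
Here $m\ge0$, and $l\ge kN$ by Lemma \ref{lem:regular}(1). By \eqref{eq:packing}, each $\cS_{k,l,m}$ satisfies the hypothesis of Lemma \ref{lem:omega}. By Lemma \ref{lem:regular}(2), the cube $9Q^*$ is $\Lambda$-doubling. Since $q\ge2$,
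$$
\osc_q(b,Q)\le2\big(\nu(Q^*)/\mu(Q)\big)^{1/q}\lesssim2^{(l+m)/2},\qquad Q\in\cS_{k,l,m}.
$$
Therefore \eqref{eq:dom} and Lemma \ref{lem:omega} yield
\[
\|[U,b]f\|_p\lesssim\sum_{k\ge0}\sum_{l\ge kN}\sum_{m\ge0}2^{k(n+1)}2^{-(l+m)/2}\|f\|_p\lesssim\sum_{k\ge0}2^{-k}\|f\|_p.\qedhere
\]
\end{proof}

\subsection{Lower bounds and dependence on the exponent}

\begin{proof}[Proof of Theorem \ref{th:B}, lower estimate and characterization]
Since $\|b\|_{q,\Lambda}$ increases with $\Lambda$, we may take $\Lambda=2^s$ with $s\ge n$. The function
$$
\lambda_s(x,r)=\sup_{t\ge1}t^{-s}\mu(B(x,tr))
$$
is a dominating function with constant $2^s$, and $\lambda_s(Q)\lesssim_\Lambda\mu(Q)$ for every $\Lambda$-doubling cube $Q$. For such $Q$, the operator $T_Q$ with kernel $\Phi_Q\otimes\Phi_Q/\mu(Q)$ has $\|T_Q\|_{CZ}\lesssim_\Lambda1$ with respect to $\lambda_s$. On $Q$ we have $[T_Q,b]\one_Q=\av bQ-b$. The commutator is antisymmetric, so it has the same norm on $L^p(\mu)$ and on $L^{p'}(\mu)$. Hence $\osc_q(b,Q)\le\|[T_Q,b]\|_{L^p(\mu)\to L^p(\mu)}$, which is the lower estimate.

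Suppose now that every commutator is bounded, and let $Q_1,Q_2,\dots$ be $\Lambda$-doubling. For $\alpha\in\ell^1$, the sum $T_\alpha=\sum\alpha_iT_{Q_i}$ is a Calder\'on--Zygmund operator. Consider the continuous functionals $\alpha\mapsto\langle[T_\alpha,b]f,g\rangle$, for test functions with $\|f\|_p=\|g\|_{p'}=1$. They are pointwise bounded, hence uniformly bounded. So $\sup_i\osc_q(b,Q_i)<\infty$, and $\|b\|_{q,\Lambda}<\infty$. The converse is the upper estimate.
\end{proof}

The last example is of the same kind as those showing that the non-doubling spaces $\BMO^p$ of \cite{NTV03} depend on $p$.

\begin{proof}[Proof of Theorem \ref{th:B}, dependence on $p$]
Let $\mu$ be Lebesgue measure on the union of the intervals $I_k=[4k,4k+1]$, $k\in\Z$, and $J_k=[4k+2,4k+2+2^{-k}]$, $k\ge1$. The Hilbert transform $H$ is a Calder\'on--Zygmund operator for $\mu$, with $\lambda(x,t)=2t$. Let $b=\sum_{k\ge1}2^{k/r}\one_{J_k}$.

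If $b$ is not $\mu$-almost everywhere constant on an interval $I$, then $|I|\ge1$ and $\int_I|b|^rd\mu\lesssim|I|\lesssim\mu(8I)$. So $\|b\|_{r,\Lambda}<\infty$ for all $\Lambda$, and $[H,b]$ is bounded for $r'\le p\le r$. On the other hand, $|[H,b]\one_{I_k}|\gtrsim2^{k/r}$ on $J_k$, so the $L^p(\mu)$ norm of this function is $\gtrsim2^{k/r-k/p}$. Thus $[H,b]$ is unbounded for $p>r$ and, by duality, for $p<r'$. By Tolsa's theorem \cite{Tol}, symbols in $\RBMO(\mu)$ give bounded commutators for all $1<p<\infty$. Hence $b\notin\RBMO(\mu)$.
\end{proof}

\appendix
\section{Weak-type and sparse bounds for the dyadic operators}\label{sec:app}

The arguments here combine the Calder\'on--Zygmund decomposition of \cite{LMP,CPW} with Lacey's stopping time \cite{Lac}. They work for any Radon measure. Cubes of measure zero are omitted.

Let $U=\sum_{R\in\D^u}U_R$ be a finite sum, with $U_R$ supported on $R\times R$. For $Q\subset R$, let $\sigma(R,Q)$ be the supremum of $|U_R(x,y)-U_R(x',y)|+|U_R(y,x)-U_R(y,x')|$ over $x,x'\in Q$ and $y\in R$. Assume that, for every $Q\in\D^u$,
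\begin{equation}\label{eq:abc}
|U_Q|\le\frac1{\mu(Q)},\qquad\sum_{R\supset Q}\mu(R)\sigma(R,Q)\le1,\qquad\|U^Q\|_{L^2(\mu)\to L^2(\mu)}\le1.
\end{equation}
By Proposition \ref{prop:haar}, admissible operators satisfy \eqref{eq:abc} up to a constant. Put $U_\sharp f=\sup_j|\sum_{\ell(R)>2^{-j}}U_Rf|$. A family $\cS$ is \emph{sparse} if the $\cS$-children of each $Q\in\cS$ have total measure at most $\mu(Q)/2$.

\begin{prop}\label{prop:weak}
Under \eqref{eq:abc}, $\|U_\sharp f\|_{L^{1,\infty}(\mu)}\lesssim\|f\|_{L^1(\mu)}$. Moreover, for each $f\in L^1(\mu)$ there is a sparse family $\cS\subset\D^u$ with $|Uf|\lesssim\sum_{Q\in\cS}\av{|f|}Q\one_Q$.
\end{prop}

\begin{proof}
Let $\M_u$ be the dyadic maximal operator. On a cube $Q$ we have $\sum_{R\supsetneq Q}U_Rf=Uf-U^Qf$, and this differs from its average over $Q$ by at most $\M_uf$. Hence
$$
U_\sharp f\le\M_u(Uf)+\M_u(|f|^2)^{1/2}+\M_uf .
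$$
So $U_\sharp$ is of weak type $(2,2)$, as is each $U^Q_\sharp$.

Let $t>0$. We may assume that $U=U^{Q_0}$ and that $f$ is supported in $Q_0$. We may also assume $\av{|f|}{Q_0}\le t$, since otherwise $\mu(Q_0)\le\|f\|_1/t$. Let $Q_i$ be the maximal cubes with $\av{|f|}{Q_i}>t$, and put $f_i=f\one_{Q_i}$ and $g_i=\E_{\widehat Q_i}f_i$. Then
$$
\Big\|\sum_i|g_i|\Big\|_2^2\le2\sum_i\av{|f_i|}{\widehat Q_i}\sum_{l:\,\widehat Q_l\subset\widehat Q_i}\|f_l\|_1\le2t\|f\|_1 .
$$
So the weak $(2,2)$ bound handles $f-\sum_i(f_i-g_i)$. Outside $Q_i$,
$$
U_\sharp(f_i-g_i)\le\sum_{R\supset\widehat Q_i}|U_R(f_i-g_i)|+\sum_{Q\in\ch^1(\widehat Q_i)}U^Q_\sharp g_i .
$$
Both sums have $L^1$ norm $\lesssim\|f_i\|_1$. For the first, use \eqref{eq:abc} and $\int(f_i-g_i)\,d\mu=0$. For the second, use the weak $(2,2)$ bound and Kolmogorov's inequality. Since $\sum\mu(Q_i)\le\|f\|_1/t$, the weak $(1,1)$ bound follows.

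For the sparse bound, fix $Q$ and let $t=C\av{|f|}Q$. Select the maximal cubes $P\subset Q$ for which $\av{|f|}P>t$ or $\sup_P|\sum_{P\subset R\subset Q}U_Rf|>2t$. If only the second condition holds, then $U^Q_\sharp f>t$ on all of $P$, by \eqref{eq:abc}. So $\sum\mu(P)\le\mu(Q)/2$ for large $C$. By maximality, $|U^Qf|\le2t\one_Q+\sum_P|U^Pf|$. Now iterate, starting from $Q_0$.
\end{proof}

Write $[w]_{A_p(\D^u)}=\sup_{Q\in\D^u}\av wQ\av{w^{1-p'}}Q^{p-1}$.

\begin{cor}\label{cor:shifts}
A normalized shift $\Sh$ of complexity $k$ on $\D^u$ satisfies
$$
\|\Sh\|_{L^1(\mu)\to L^{1,\infty}(\mu)}\lesssim k^3,\qquad
\|\Sh\|_{L^p(w\,d\mu)\to L^p(w\,d\mu)}\lesssim_p k^3\,[w]_{A_p(\D^u)}^{\max\{1,1/(p-1)\}}
$$
for $1<p<\infty$. The same bounds hold for $\pi_a$ and $\pi_a^*$, with $\|a\|_{\BMO(\D^u)}$ in place of $k^3$.
\end{cor}

\begin{proof}
By Fatou's lemma it suffices to treat finite sums. For $x,y\in R$, let $J_R(x,y)$ be the smallest cube of $\bigcup_{i\le k}\ch^i(R)$ that contains both points. Put $U_J=\sum_Rs_R\one_{\{J_R=J\}}$, so that $\Sh=\sum_JU_J$. By \eqref{eq:norm}, $|U_J|\le(k+1)^2/\mu(J)$, and $U_J$ is constant on products of cubes of $\ch^k(J)$. Also
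$$
U^Q=\sum_{R\subset Q}\Sh_R+\sum_{i=1}^k\one_Q\Sh_{Q^{(i)}}\one_Q
$$
has norm at most $2k(k+1)$. So \eqref{eq:abc} holds up to a factor $O(k^3)$. For $\pi_a$, take $U_R=\Delta_Ra\otimes\one_R/\mu(R)$; the conditions \eqref{eq:abc} are invariant under adjoints. Now apply Proposition \ref{prop:weak}. For any measure, sparse operators have norm $\lesssim_p[w]_{A_p(\D^u)}^{\max\{1,1/(p-1)\}}$ on $L^p(w\,d\mu)$ \cite{Lac}.
\end{proof}

Since $\sum_kk^32^{-\gamma k}<\infty$, Theorem \ref{th:A} transfers these weighted bounds to $T$, as anticipated in \cite{TTV}.

\end{document}
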